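# Detecting fermionic mode entanglement: The role of particle loss and of the number of sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how well the mode entanglement of a single particle can be transferred to distant qubits by local operations and a shared ancillary system. With two sites and no loss, bosons and fermions perform equally well. We show that this equivalence fails as soon as either assumption is dropped. For a fermion shared among $k$ sites, the best transfer fidelity is $2/k$, however large and entangled the ancilla, whereas for bosons it tends to one. We determine all the coherence patterns that fermions can produce. If each particle is lost with probability $\eta$, a fermionic ancilla with entanglement $E$ serves at best $\Theta(E/[\eta(1-\eta)])$ repetitions at fixed concurrence, whereas a bosonic ancilla serves indefinitely. The bounds hold for all local procedures.

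## I. Introduction

A particle in a superposition of several locations describes an entangled state of field modes. Superselection rules can hide this entanglement from local observers [1]. A natural way to expose it is to transfer it to ordinary two-level target particles, with ancillary particles acting as a reference frame.

Ashhab, Maruyama and Nori [2] compared different kinds of particles in this task, at two sites. For massive bosons, a condensate of $N$ particles gives concurrence close to $1-1/(2N)$ and can be reused without limit [3]. For massive fermions, their numerical search with two ancillary particles found nothing above $1/2$. They suspected that no procedure does better, and they listed $N$ as the maximum number of repetitions.

Other work suggests that statistics is no obstacle. Reference states have been optimized in Refs. [4,5], and the value $\cos[\pi/(N+2)]$ appears in Ref. [5]. Åberg showed that a ladder reference can be used repeatedly [6]. Morgenshtern, Reznik and Zalzberg gave a reusable two-party reference that interconverts fermionic and bosonic entanglement [7]. Two copies of a single-electron state violate a Bell inequality [8].

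Fermions are known to be special in other respects. Their reference frames behave differently from bosonic ones in atom–molecule interferometry [9]. They produce network correlations that bosons cannot [10], and some multiparty decoding tasks require genuinely multipartite fermionic resources [11]. To our knowledge, no earlier work limits the transfer when the ancilla is unrestricted, or bounds the lifetime of an arbitrary fermionic ancilla. We obtain both limits and show that they are tight, the second up to a constant factor.

Section II describes the setup. Section III settles the problem of Ref. [2] with known tools and serves as a baseline. The new results concern many sites (Sec. IV) and lossy sources (Sec. V). They are collected in Sec. VI.

## II. Description of the setup

A flying particle arrives in the state $\sum_{j=1}^k\psi_j a_j^\dagger|{\rm vac}\rangle$, with one mode at each of $k\ge2$ sites. Site $j$ holds a target with levels $|g\rangle,|e\rangle$ and a share $R_j$ of an ancilla. The ancilla may have any finite dimension, and it may contain entangled qubits as well as particles. As in Ref. [2], the sites do not communicate during the transfer.

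We call the particles *massive* if their number is conserved. For *massless* fermions only parity is conserved. Reference [2] dropped parity as well in its hypothetical massless case. We keep it, because odd local operations would allow signalling [12]. The target levels carry no particle number or parity.

The most general local operation dilates to an isometry $W_j$, from the flying mode and $R_j$ to the target and a remainder $R_j'$, that respects the conservation law [13]. Local reservoirs of definite particle number are included in $W_j$ and are not counted. Mixed ancillas and shared randomness give convex combinations. For upper bounds we may therefore take a pure ancilla $\Psi$, with definite particle number $N$ in the massive case and definite parity otherwise.

Define $A_j=\langle g|W_j|0\rangle$ and $B_j=\langle e|W_j|1\rangle$. Let $P_j$ be the parity of $R_j$ for fermions, and let $P_j=1$ for bosons. Order the modes site by site. When a particle at site $j$ excites target $j$ and no other, the remainders are left in the unnormalized state

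$$\phi_j=(A_1P_1\otimes\cdots\otimes A_{j-1}P_{j-1}\otimes B_j\otimes A_{j+1}\otimes\cdots\otimes A_k)\Psi .\tag{1}$$

The *transfer matrix* is $G_{ij}=\langle\phi_i|\phi_j\rangle$. Write $|e_j\rangle$ for the state in which only target $j$ is excited. The entanglement fidelity with respect to the ideal map $a_j^\dagger|{\rm vac}\rangle\mapsto|e_j\rangle$ is

$$F=\frac1{k^2}\sum_{i,j}G_{ij}.\tag{2}$$

This quantity cannot be inflated by swapping ancillary entanglement into the targets: a procedure that ignores the input has $F\le1/k^2$. Simply measuring the particle's position gives $F=1/k$.

A procedure is *faithful* if the targets record that position without error, so that $G_{jj}=1$ for all $j$. The procedures for massive particles in Ref. [2] are faithful. The targets then end in the state

$$\sum_{i,j}\psi_j\psi_i^*\,G_{ij}\,|e_j\rangle\langle e_i| ,$$

and targets $i,j$ have concurrence $2|\psi_i\psi_jG_{ij}|$. We call $|G_{ij}|$ their *visibility*. For the uniform input, $F$ is the fidelity with the W state.

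**Lemma 1.** For every procedure there are contractions $V_j$ on $R_j$, which add one particle (massive case) or flip parity (massless fermions), with the following property. Put $\hat V_j=P_1\cdots P_{j-1}V_j$ and

$$H_{jj}=0,\qquad H_{ij}=\langle\Psi|\hat V_i^\dagger\hat V_j|\Psi\rangle\quad(i\ne j).$$

Then $G\le 1+H$ as matrices, with equality for faithful procedures.

*Proof.* Let $V_j=A_j^\dagger B_j$. In Eq. (1), replace $A_j$ by the isometry $\tilde A_j=A_j\oplus(1-A_j^\dagger A_j)^{1/2}$ into $R_j'\oplus R_j$, and replace $B_j$ by $\tilde B_j=B_j\oplus0$. Call the resulting vectors $\tilde\phi_j$ and their Gram matrix $\tilde G$.

A single projector maps every $\tilde\phi_j$ to $\phi_j$, so $G\le\tilde G$. Since $\tilde A_j^\dagger\tilde A_j=1$ and $\tilde A_j^\dagger\tilde B_j=V_j$, we have $\tilde G_{ij}=H_{ij}$ for $i\neq j$. Also $\tilde G_{jj}\le1$. If $\|\phi_j\|=1$, then $\tilde\phi_j=\phi_j$. ∎

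Conversely, any isometries $V_j$ of this type define a faithful procedure with $G=1+H$, by taking $A_j=1$ and $B_j=V_j$. Our main example is the *ladder* $V|n\rangle=|n+1\rangle$. For fermions, $|n\rangle$ has the first $n$ local modes filled. Only finitely many rungs are ever visited.

For fermions, $\hat V_i$ anticommutes with both $\hat V_j$ and $\hat V_j^\dagger$ when $i\ne j$. For bosons these operators commute.

## III. Case 1: Two sites without loss

Take the balanced input and a faithful procedure, so that the concurrence is $|G_{12}|$. Let $s_{n,1}\ge s_{n,2}\ge\cdots$ be the Schmidt coefficients of the unnormalized component of $\Psi$ with $n$ particles at site 1, padded with zeros.

**Result 1.** For massive bosons or fermions, the largest concurrence obtainable from $\Psi$ is

$$C(\Psi)=\sum_{n=1}^N\sum_a s_{n-1,a}\,s_{n,a}.\tag{3}$$

Its maximum over $N$-particle ancillas is $\cos[\pi/(N+2)]$.

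*Proof.* Let $M_n$ be the coefficient matrix of the $n$th component. By Lemma 1,

$$G_{12}=\sum_n\pm{\rm Tr}\,(M_{n-1}^\dagger V_1^\dagger M_nV_2^T).$$

Contractions do not increase singular values, so von Neumann's trace inequality bounds $|G_{12}|$ by Eq. (3). For equality, let $V_1$ and $V_2$ match the $a$th Schmidt vectors of neighbouring components. Absorb the signs in $V_1$, and use extra modes to complete both maps to isometries.

With $t_n^2=\sum_as_{n,a}^2$, the Cauchy–Schwarz inequality gives $C\le\sum_nt_{n-1}t_n$. This is at most half the largest adjacency eigenvalue of a path with $N+1$ vertices, namely $\cos[\pi/(N+2)]$. Ladders with amplitudes proportional to $\sin[\pi(n+1)/(N+2)]$ attain it, as in Ref. [5]. ∎

The fermionic ancilla of Ref. [2] consists of $N$ particles, each split evenly between its own pair of modes. Its $n$th component has $\binom Nn$ Schmidt coefficients equal to $2^{-N/2}$. Hence

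$$C=2^{-N}\sum_{n=1}^N\min\left\{\tbinom N{n-1},\tbinom Nn\right\}=1-2^{-N}\binom N{\lfloor N/2\rfloor}.$$

For $N=1,2,3$ this gives $1/2,\ 1/2,\ 5/8$. The search of Ref. [2] thus found the true optimum for two such particles, but the suspected general bound fails for three.

After one use, the ancilla is in a mixture of $\hat V_1\Psi$ and $\hat V_2\Psi$. For isometries, and for $l=1,2$,

$$\hat V_l^\dagger(\hat V_1^\dagger\hat V_2)\hat V_l=\pm\,\hat V_1^\dagger\hat V_2 ,\tag{4}$$

with the upper sign for bosons and the lower sign for fermions. The sign is known in advance and can be undone on one target. With ladders, the concurrence therefore remains the same for any number of repetitions. This is the mechanism of Refs. [3,6,7].

## IV. Case 2: Many sites

The sign in Eq. (4) is harmless at two sites. A third site turns anticommutation into an obstruction.

**Result 2.** Consider arbitrary procedures, faithful or not, on $k\ge2$ sites.

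(a) For fermions and every ancilla,

$$F\le 2/k.\tag{5}$$

Massless fermions attain this value, and massive fermions approach it as $N\to\infty$.

(b) For massive fermions and $N\le k-1$, the optimum is exactly $(k+N)/k^2$.

(c) Massive bosons achieve $F\ge1-(k-1)/(N+1)$.

*Proof.* Let $Z=\sum_j\hat V_j$. For fermions,

$$\sum_{i\ne j}\hat V_i^\dagger\hat V_j=-\sum_{i\ne j}\hat V_j\hat V_i^\dagger=\sum_jV_jV_j^\dagger-ZZ^\dagger .$$

Lemma 1 then gives

$$k^2F\le k+\sum_j\langle\Psi|V_jV_j^\dagger|\Psi\rangle-\|Z^\dagger\Psi\|^2,\tag{6}$$

with equality for faithful procedures. Each term of the sum is at most one, which proves Eq. (5). Its tightness is shown in Sec. IV A.

In the massive case, $V_j^\dagger$ annihilates the states with no particle at site $j$. Thus $V_jV_j^\dagger\le n_j$, where $n_j$ is the local particle number, and the sum in Eq. (6) is at most $N$.

For equality, use ladders, and let $c_j$ be the first ancillary mode at site $j$. Let $\Psi$ fill $N\le k-1$ orbitals of these $k$ modes, all orthogonal to the uniform orbital. Then $Z^\dagger\Psi=\sum_jc_j\Psi=0$ and the sum equals $N$. This proves (b).

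For (c), use ladders and the condensate $\Phi_N$ of $N$ bosons in the uniform orbital. By symmetry among the sites,

$$\sqrt F=\frac{\|Z\Phi_N\|}{k}\ge\langle\Phi_{N+1}|V_1|\Phi_N\rangle=\mathbb E\sqrt u,\qquad u=\frac{kn_1}{N+1},$$

where $n_1$ is binomial with parameters $N+1$ and $1/k$. The variable $u$ has mean $1$ and variance $\delta=(k-1)/(N+1)$. Since $\sqrt u\ge(3u-u^2)/2$ for $u\ge0$, we obtain $\sqrt F\ge1-\delta/2$, and hence $F\ge1-\delta$. ∎

An unlimited fermionic ancilla therefore only doubles the fidelity obtained by measuring the particle's position. Heralding helps only at a corresponding cost. A test on the remainders applies a contraction to $\sum_j\phi_j$, so the success probability times the conditional fidelity is also at most $2/k$.

### A. Which target states can fermions produce?

Let $\mathcal K$ be the convex hull of the matrices

$$D^\dagger(1+i\Gamma)D,\tag{7}$$

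where $D$ is a diagonal unitary and $\Gamma$ is real and antisymmetric with $\|\Gamma\|\le1$. Such $\Gamma$ are the familiar covariance matrices of Majorana operators [14].

**Result 3.** For massless fermions, the transfer matrices of faithful procedures form exactly the set $\mathcal K$. For massive fermions with unrestricted $N$, they form a dense subset of $\mathcal K$.

*Proof of necessity.* Enlarge each $R_j$ so that its even and odd subspaces have equal dimension. An odd contraction then consists of two square blocks, each a convex combination of unitaries. It is therefore a convex combination of odd unitaries. The matrix $H$ is real-affine in each $V_j$ separately, so it suffices to treat unitary $V_j$.

The unitaries $\hat V_j^2$ commute with every $\hat V_i$. Decomposing $\Psi$ into their joint eigenspaces gives another convex combination. On one such eigenspace, $\hat V_j=e^{i\theta_j}\gamma_j$, where the $\gamma_j$ are anticommuting Hermitian unitaries. Then $\langle\gamma_i\gamma_j\rangle=\delta_{ij}+i\Gamma_{ij}$ with $\Gamma$ real and antisymmetric.

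This Gram matrix and its complex conjugate are both positive semidefinite, so $\|\Gamma\|\le1$. Thus $1+H$ has the form (7), with $D_{jj}=e^{i\theta_j}$.

*Proof of sufficiency.* Shared randomness produces convex combinations, so consider a single matrix (7). Give each site one ancillary mode $c_j$, and set $\gamma_j=c_j+c_j^\dagger$.

A real orthogonal transformation $\gamma\to\gamma'$ brings $\Gamma$ to $2\times2$ blocks with entries $\pm\lambda_l$, where $|\lambda_l|\le1$, and possibly one zero. The state proportional to

$$\prod_l(1-i\lambda_l\gamma'_{2l-1}\gamma'_{2l})$$

has covariance $\Gamma$. It commutes with parity, so it is a mixture of pure states $\chi$ of definite parity. The choice $\hat V_j=e^{i\theta_j}\gamma_j$ proves the massless case.

For massive fermions we imitate each $\chi$ with ladders, multiplied by $e^{i\theta_j}$. Choose an integer $K$, and choose $N\ge(k-1)(2K-1)$ with the parity of $\chi$. Set

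$$\Psi(n_1,\dots,n_k)=K^{-(k-1)/2}\,\chi(n\bmod2)$$

on the box $0\le n_j<2K$ for $j<k$, with $n_k=N-\sum_{j<k}n_j$. This state is normalized.

The operator $\hat V_i^\dagger\hat V_j$ moves one particle from site $i$ to site $j$. It does so with the same phase that $e^{i(\theta_j-\theta_i)}\gamma_i\gamma_j$ gives to the pattern $x=n\bmod 2$. For each $x$, at most a fraction $2/K$ of the configurations leave the box. Hence $H_{ij}$ differs from its massless value by at most

$$\frac2K\sum_x|\chi(x)\chi(x')|\le\frac2K ,$$

where $x'$ is $x$ with bits $i$ and $j$ flipped. Letting $K\to\infty$ completes the proof. ∎

We can now finish the proof of Result 2(a). Let $z_j=e^{i\pi j/k}$. Since $\sum_jz_j^2=0$, the vectors $z$ and $\bar z$ are orthogonal. The matrix

$$i\Gamma=(zz^\dagger-\bar zz^T)/k$$

is therefore Hermitian and purely imaginary, with norm one. With $D={\rm diag}(z)$ we get $k^2F=z^\dagger(1+i\Gamma)z=2k$. The massive optimum is nondecreasing in $N$, because extra particles can be left idle. It therefore converges to $2/k$.

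The rows of $\Gamma$ have length at most one. By convexity, every faithful fermionic procedure obeys

$$\sum_{j\ne i}|G_{ij}|^2\le1\qquad\text{for each } i.\tag{8}$$

Perfect visibility between two sites thus excludes any visibility between either of them and a third site. For bosons, all visibilities can approach one together.

## V. Case 3: Two sites with loss

We return to two sites and consider $T$ time slots. Independently, each slot is empty with probability $\eta\in(0,1)$. Otherwise it contains one particle in the state $(|L\rangle+e^{i\varphi}|R\rangle)/\sqrt2$, with an independent uniformly random phase. The sites are not told which slots are empty.

Each site has one target per slot. It may store all $T$ modes and process them jointly with its share of the ancilla, through one isometry $W_j$. Let $v_t$ be the entry $G_{12}$ for slot $t$, with the other slots averaged.

Suppose that the targets faithfully record all occupations. Then $|v_t|$ is the concurrence of the $t$th target pair, given that a particle was present. The phases of the other slots are irrelevant in this case, because tracing out their targets dephases them. The model therefore also covers the identical flying particles of Ref. [2].

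Consider the ladder procedure. An empty slot leaves the ancilla unchanged, and an occupied slot acts as in Eq. (4). Therefore

$$v_t=v_1\ \ \text{(bosons)},\qquad v_t=(2\eta-1)^{t-1}v_1\ \ \text{(fermions)}.\tag{9}$$

A bosonic ancilla is unaffected by loss. For fermions, the sign that was predictable in Sec. III is now random. No measurement is made on the ancilla, so this differs from the measurement-induced degradation studied in Ref. [15]. We show that no procedure can avoid it.

Let $E$ be the entanglement entropy of the ancilla, in natural units. For a mixed ancilla, let $E$ be the least average entanglement entropy over decompositions into pure states of definite total parity.

**Result 4.** For massive or massless fermions, every $T$ and every procedure,

$$\sum_{t=1}^T|v_t|^2\le\frac{8E}{\eta(1-\eta)} .\tag{10}$$

For each fixed $v\in(0,1)$ and sufficiently large $E$, the largest number of slots that can have $|v_t|\ge v$, using entanglement at most $E$, is $\Theta(E/[\eta(1-\eta)])$. The constants depend only on $v$.

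### A. How much entropy do anticommuting correlations require?

For a state $\omega$ with eigenvalues $\lambda_a$, define the Hilbert-space seminorm

$$\|X\|_\omega^2={\rm Tr}(\sqrt\omega\,X^\dagger\sqrt\omega\,X)=\sum_{a,b}\sqrt{\lambda_a\lambda_b}\,|X_{ab}|^2 .$$

Note that $\|X^\dagger\|_\omega=\|X\|_\omega$. We need one auxiliary estimate. The factor $i$ in its proof is borrowed from the fermionic partial transpose [16].

**Lemma 2.** Let $\gamma_1,\dots,\gamma_n$ be anticommuting Hermitian unitaries. Suppose that a Hermitian unitary $P$ anticommutes with all of them and commutes with $\omega$. Then

$$\sum_j\|\gamma_j\|_\omega^4\le4S(\omega),$$

where $S$ is the von Neumann entropy.

*Proof.* Choose eigenvectors $|a\rangle$ of $\omega$ that are also eigenvectors of $P$. With a bar denoting complex conjugation, put

$$|\zeta\rangle=\sum_a\sqrt{\lambda_a}\,|a\bar a\rangle,\qquad\sigma=\sum_a\lambda_a|a\bar a\rangle\langle a\bar a| .$$

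The relative entropy of $\zeta$ with respect to $\sigma$ is $S(\omega)$. The operators $\gamma_j\otimes\bar\gamma_j$ commute, and their expectations in $\zeta$ are $\mu_j=\|\gamma_j\|^2_\omega$.

Let $M=\sum_jc_j\,\gamma_j\otimes\bar\gamma_j$ with real $c_j$. Monotonicity of relative entropy under a measurement of $M$, followed by the Gibbs variational principle, gives

$$S(\omega)\ge\sum_jc_j\mu_j-\ln{\rm Tr}(\sigma e^M).\tag{11}$$

For a subset $I$, let $\gamma_I$ be the ordered product of its $\gamma_j$, and let $w_I=\prod_{j\in I}\sinh c_j\prod_{j\notin I}\cosh c_j$. If $|I|$ is odd, $\langle a|\gamma_I|a\rangle=0$ by parity. If $|I|$ is even, $\gamma_I^\dagger=i^{|I|}\gamma_I$. In both cases $|\langle a|\gamma_I|a\rangle|^2=i^{|I|}\langle a|\gamma_I|a\rangle^2$. Consequently

$$\langle a\bar a|e^M|a\bar a\rangle=\sum_Iw_I|\langle a|\gamma_I|a\rangle|^2=\langle aa|\prod_j(\cosh c_j+i\sinh c_j\,\gamma_j\otimes\gamma_j)|aa\rangle .$$

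The $j$th factor has norm $\sqrt{\cosh2c_j}\le e^{c_j^2}$. Thus $\ln{\rm Tr}(\sigma e^M)\le\sum_jc_j^2$. Taking $c_j=\mu_j/2$ in Eq. (11) proves the lemma. ∎

### B. Can any procedure make the ancilla last longer?

We now prove Result 4. The idea is that loss averages over the occupations of the other slots, and after this averaging Lemma 2 applies to a random subset of slots. Biased Fourier expansion and random restriction are standard tools in the analysis of Boolean functions [17].

By convexity, assume that $\Psi$ is pure with definite parity. Its marginals $\rho_1,\rho_2$ commute with the local parities and have entropy $E$.

*Step 1: a local expression for $v_t$.* Order the systems as left flying modes $a_s$, then $R_1$, then $R_2$, then right flying modes $b_s$. Let $x$ and $y$ be the left and right occupation strings, with $x_t=y_t=0$. For $s\ne t$, the pair $(x_s,y_s)$ equals $(0,0)$ with probability $\eta$. It equals $(1,0)$ or $(0,1)$ with probability $p=(1-\eta)/2$ each.

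Creating a particle in $b_t$ produces the sign $(-1)^{|x|}$ times the fixed parity of $\Psi$. We absorb the first factor by defining $f_t^\dagger=a_t^\dagger(-1)^{\sum_sa_s^\dagger a_s}$. The $f_t$ again obey the canonical anticommutation relations. Below, $b_t$ includes only the Jordan–Wigner string of the right flying modes.

With $\sigma_t^-=|g\rangle\langle e|$ acting on the $t$th local target, define operators on $R_1$ and $R_2$ by

$$\alpha_t(x)=\langle x|W_1^\dagger\sigma_t^-W_1f_t^\dagger|x\rangle,\qquad\beta_t(y)=\langle y|W_2^\dagger\sigma_t^-W_2b_t^\dagger|y\rangle .$$

Then

$$v_t=\pm\,\mathbb E_{x,y}\langle\Psi|\alpha_t(x)^\dagger\otimes\beta_t(y)|\Psi\rangle .\tag{12}$$

*Step 2: separating the two sites.* The function $h(x_s)=(x_s-p)/\sqrt{p(1-p)}$ has mean zero and variance one. Expand

$$\alpha_t(x)=\sum_{I\not\ni t}\alpha_{t,I}\prod_{s\in I}h(x_s),$$

and expand $\beta_t$ in the same way. The correlation $\mathbb E\,h(x_s)h(y_s)=-(1-\eta)/(1+\eta)$ has modulus at most $r=1/(1+\eta)$.

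In the Schmidt basis, the Cauchy–Schwarz inequality gives $|\langle\Psi|\alpha^\dagger\otimes\beta|\Psi\rangle|\le\|\alpha\|_{\rho_1}\|\beta\|_{\rho_2}$. Insert the expansions in Eq. (12), where only equal sets $I$ contribute. A second use of Cauchy–Schwarz yields

$$|v_t|^2\le X_tY_t,\qquad X_t=\sum_Ir^{|I|}\|\alpha_{t,I}\|_{\rho_1}^2,\qquad Y_t=\sum_Ir^{|I|}\|\beta_{t,I}\|_{\rho_2}^2 .\tag{13}$$

*Step 3: a random subset of slots.* Let $q=\eta(1-\eta)$. Draw independent labels $z_s\in\{0,1,*\}$ for all slots, with respective probabilities $(1+\eta^2)/2$, $(1-\eta)^2/2$ and $q$. Set $x_s=z_s$ unless $z_s=*$, in which case $x_s$ is a fair bit. This reproduces $\Pr(x_s=1)=p$.

The conditional mean $\mathbb E[h(x_s)|z_s]$ has mean zero and second moment $1-q/[4p(1-p)]=r$. Let $\alpha_t^z$ be the average of $\alpha_t(x)$ over the bits $s\ne t$, given $z$. It does not depend on $z_t$, and

$$\mathbb E_z\|\alpha_t^z\|_{\rho_1}^2=X_t.\tag{14}$$

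*Step 4: applying Lemma 2.* Fix $z$ and let $Q=\{t:z_t=*\}$. We claim that

$$\sum_{t\in Q}\|\alpha_t^z\|_{\rho_1}^4\le8E.\tag{15}$$

Let $\mathcal F$ be spanned by the $2^{|Q|}$ strings compatible with $z$. It is invariant under $f_t$ and $f_t^\dagger$ for $t\in Q$. Introduce a second copy of $\mathcal F$, the state $\Omega=2^{-|Q|/2}\sum_x|x\rangle|x\rangle$, and the isometry

$$J\psi=(W_1\otimes1)(\Omega\otimes\psi),\qquad\psi\in R_1 .$$

Here $W_1$ acts on the first copy and on $R_1$.

For a Pauli operator $\tau_t\in\{\sigma_t^x,\sigma_t^y\}$, let $m_t$ be the normalized partial trace over $\mathcal F$ of $W_1^\dagger\tau_tW_1f_t^\dagger$. Only strings with $x_t=0$ contribute. Up to a phase, the two choices of $\tau_t$ therefore give $m_t=(\alpha_t^z\pm\alpha')/2$, where $\alpha'$ is defined like $\alpha_t^z$ with $\sigma_t^+$ in place of $\sigma_t^-$. By the parallelogram law, we can choose $\tau_t$ so that

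$$4\|m_t\|_{\rho_1}^2\ge\|\alpha_t^z\|_{\rho_1}^2 .$$

Now define, with the second factors acting on the second copy of $\mathcal F$,

$$\gamma_{t,1}=\tau_t\otimes(f_t+f_t^\dagger)^T,\qquad\gamma_{t,2}=\tau_t\otimes i(f_t^\dagger-f_t)^T .$$

The $\tau_t$ commute, so these $2|Q|$ Hermitian unitaries anticommute. This is the step that fails for bosons.

Let $P$ be the parity of the output of $W_1$ times the parity of the second copy. It anticommutes with every $\gamma_{t,l}$, because the targets carry no parity. Since $W_1$ conserves parity, $PJ=JP_1$. Thus $P$ commutes with $\omega=J\rho_1J^\dagger$, whose entropy is $E$.

The identity $(1\otimes O^T)\Omega=(O\otimes1)\Omega$ gives

$$J^\dagger\gamma_{t,1}J=m_t+m_t^\dagger,\qquad J^\dagger\gamma_{t,2}J=i(m_t-m_t^\dagger).$$

Since $\|\gamma\|_\omega=\|J^\dagger\gamma J\|_{\rho_1}$, it follows that

$$\|\gamma_{t,1}\|_\omega^2+\|\gamma_{t,2}\|_\omega^2=4\|m_t\|_{\rho_1}^2\ge\|\alpha_t^z\|_{\rho_1}^2 .$$

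Hence $\|\gamma_{t,1}\|_\omega^4+\|\gamma_{t,2}\|_\omega^4\ge\frac12\|\alpha_t^z\|_{\rho_1}^4$, and Lemma 2 proves Eq. (15).

*Step 5: averaging.* The event $t\in Q$ has probability $q$ and is independent of $\alpha_t^z$. Averaging Eq. (15), and using Jensen's inequality with Eq. (14), gives $q\sum_tX_t^2\le8E$. The same argument at site 2 gives $q\sum_tY_t^2\le8E$. Equation (13) now yields Eq. (10). In particular, at most $8E/(v^2q)$ slots have $|v_t|\ge v$.

*Step 6: a matching procedure.* Choose $N_0$ with $c=\cos[\pi/(N_0+2)]>v$. The optimal $N_0$-particle ladder ancilla of Sec. III has entanglement at most $\ln(N_0+1)$. By Eq. (9) and Bernoulli's inequality,

$$|v_t|^2=c^2(1-4q)^{t-1}\ge c^2\,[1-4q(t-1)] .$$

This ancilla therefore serves at least $(1-v^2/c^2)/(4q)$ slots with concurrence at least $v$. Using $\lfloor E/\ln(N_0+1)\rfloor$ copies in succession proves the lower bound. The procedure is faithful and conserves particle number. This completes the proof of Result 4. ∎

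Result 4 also limits reuse at $k\ge3$ sites with a lossless source. Take a stream of uniformly delocalized fermions and a faithful procedure. To sites 1 and 2, a particle that goes elsewhere looks like an empty slot, so $\eta=1-2/k$. By concavity of entropy, the ancillary entanglement between these two sites is at most the entropy $E_1$ of the share at site 1. Their visibilities in successive slots therefore obey

$$\sum_t|G_{12}^{(t)}|^2\le\frac{4k^2E_1}{k-2}.$$

Unlimited reuse of a finite fermionic ancilla is thus peculiar to two sites and a lossless source.

## VI. Conclusion

Table I summarizes the results. In the setting of Ref. [2], massive fermions exceed concurrence $1/2$ and match massive bosons exactly. Outside that setting, performance is decided by particle statistics, whether or not particle number is conserved.

| Particle type | Concurrence, two sites | Fidelity, $k$ sites | Repetitions at two sites, loss $0<\eta<1$ |
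|---|---|---|---|
| Massless bosons | $1$ | $1$ | $\infty$ |
| Massive bosons | $\cos\frac{\pi}{N+2}$ | $\to1$ | $\infty$ |
| Massless fermions | $1$ | $2/k$ | $\Theta\left(\frac{E}{\eta(1-\eta)}\right)$ |
| Massive fermions | $\cos\frac{\pi}{N+2}$ | $\to2/k$ | $\Theta\left(\frac{E}{\eta(1-\eta)}\right)$ |

**Table I.** Optimal performance. Arrows denote the limit $N\to\infty$. The fermionic repetition counts are for a fixed concurrence in $(0,1)$. At two sites with $\eta=0$, all four types allow unlimited repetitions. Massless bosons are simply absorbed by the targets, as in Ref. [2].

These bounds concern the transfer of mode entanglement to qubits without communication. They do not cover procedures with classical feed-forward between the sites, or Bell tests that bypass the targets. We have not determined the best constant in Eq. (10), or the exact fermionic fidelity at finite $N\ge k\ge3$.
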